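\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,titlesec,hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}

\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{\large\textbf{A SHORT PROOF OF THE ERGODICITY CRITERION FOR SKEW PRODUCTS OVER MARKOV CHAINS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lummerzheim, Pogorzelski and Zimmermann proved that a stationary Markov chain on an arbitrary state space is strictly irreducible exactly when it turns every ergodic family of measure preserving transformations into an ergodic step skew product. We give a short, self-contained proof of their theorem, including its description of the invariant $\sigma$-algebra. Sufficiency comes from computing one conditional probability, and necessity from one family of permutations of three points. No operator theory and no ergodicity criterion for Markov shifts is needed.
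\end{abstract}

\section{Introduction}

Let $(T_y)_{y\in E}$ be a measurable family of transformations preserving a probability measure $\mu$ on a space $X$, and let $\omega=(\omega_0,\omega_1,\ldots)$ be a trajectory of a stationary Markov chain on $E$. Applying the transformations in the order dictated by $\omega$ produces the maps $T_\omega^n:=T_{\omega_{n-1}}\circ\cdots\circ T_{\omega_0}$. Random ergodic theorems describe the behaviour of
\[
A_nf(\omega,x):=\frac1n\sum_{i=0}^{n-1}f(T_\omega^ix),\qquad f\in L^1(\mu).
\]
These are Birkhoff averages for the skew product $T(\omega,x)=(S\omega,T_{\omega_0}x)$, where $S$ is the shift. Finding their limit therefore comes down to finding the $T$-invariant sets, and one would like these to be nothing but the common invariant sets of the maps $T_y$.

For independent $\omega_n$ this is so by the work of Kakutani \cite{Kak51} and Ryll-Nardzewski \cite{Ryl54}. For chains with finitely many states Bufetov \cite{Buf00a,Buf00b} found a sufficient condition for ergodicity of the family to pass to $T$, now called strict irreducibility. Lummerzheim, Pogorzelski and Zimmermann formulated the condition for general Markov kernels and proved that it is both sufficient and necessary, see \cite[Theorem 4.3]{LPZ}. For sufficiency they first invoke a theorem of Kowalski \cite{Kow15} on the Perron-Frobenius operator of $T$, by which invariant functions depend only on $(\omega_0,x)$. They then remove $\omega_0$ by a second argument, which rests on the irreducibility of $P^*P$, where $P$ is the Markov operator of the chain. For necessity they use the absorbing set criterion for ergodicity of $S$, together with two examples, one for ergodic and one for non-ergodic $S$.

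The purpose of this note is to prove the same statement, Theorem \ref{main} below, by a direct argument. We condition an invariant set on $x$ and $\omega_0,\ldots,\omega_{n-1}$. The resulting conditional probability has the same distribution for all $n$ and converges to an indicator function, so it takes only the values $0$ and $1$. Since we have conditioned on $\omega_{n-1}$ but not on $\omega_n$, this says that a certain event is decided one step before it begins, which for non-trivial events is just what strict irreducibility rules out. Both stages of the original argument are thus carried out at once. In the other direction a single example, with no case distinction, covers every chain that is not strictly irreducible.

Combining L\'evy's zero-one law with stationarity is the classical way to treat invariant events of a Markov chain, cf.\ \cite[Chapter 5]{DMPS18}. The process $(\omega_{n-1},T_\omega^nx)$ and conditioning on the first $n$ symbols were used by Matias \cite{Mat19} to study ergodicity for kernels whose densities are bounded above and below. Tserunyan and Zomback \cite{TZ26} recently related strict irreducibility of finite chains to weak mixing of boundary actions of free groups, by a different, combinatorial method. Our example modifies a two-point example from \cite{LPZ} and has the same invariant set. What we add is the observation that the conditioning above produces deterministic sets directly, and the third point that makes one example suffice.

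\medskip

Section \ref{SecPrelim} fixes terminology, and Section \ref{SecStrict} deals with Markov kernels and strict irreducibility. Theorem \ref{main} is proved in Section \ref{SecSkew}. In Section \ref{SecRandom} we read off the limit of the averages $A_nf$.

\section{Preliminaries}\label{SecPrelim}

Let $R$ be a measure preserving transformation of a probability space $(Y,\mathscr B,\eta)$. We write $\Sigma_R$ for the $\sigma$-algebra of \emph{invariant} sets, that is, of all $D\in\mathscr B$ with $\eta(D\,\Delta\,R^{-1}D)=0$. If all of them have measure $0$ or $1$, then $R$ is \emph{ergodic}. No space in this note is assumed to be standard, and no transformation is assumed to be invertible.

We need L\'evy's zero-one law only in its elementary $L^1$ form: if $\mathscr F_1\subseteq\mathscr F_2\subseteq\cdots$ are $\sigma$-algebras which together generate $\mathscr B$, then
\begin{equation}\label{levy}
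\lim_{n\to\infty}\big\|\E[\1_D\,|\,\mathscr F_n]-\1_D\big\|_1=0\qquad\text{for all }D\in\mathscr B.
\end{equation}
Indeed, the algebra $\bigcup_k\mathscr F_k$ generates $\mathscr B$, so for each $\varepsilon>0$ some $\mathscr F_k$ contains a set $D'$ with $\eta(D\,\Delta\,D')<\varepsilon$. For $n\ge k$ the conditional expectation is an $L^1$-contraction fixing $\1_{D'}$, so the norm in \eqref{levy} is less than $2\varepsilon$.

\section{Markov kernels and strict irreducibility}\label{SecStrict}

Let $\pi$ be a Markov kernel on a measurable space $(E,\mathscr E)$. Thus $\pi_y=\pi(y,\cdot)$ is a probability measure on $E$ for each $y$, and $\pi(\cdot,B)$ is measurable for each $B\in\mathscr E$. For bounded measurable $h\colon E\to\mathbb R$ put $Ph(y):=\int h\,d\pi_y$. Throughout, $m$ is a \emph{$\pi$-invariant} probability measure, which means that $\int Ph\,dm=\int h\,dm$ for all such $h$.

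Let $(\Omega,\mathscr C):=(E^{\mathbb N_0},\mathscr E^{\otimes\mathbb N_0})$, and let $S$ be the left shift on $\Omega$. We denote by $\nu$ the law of the chain with kernel $\pi$ and initial distribution $m$, and by $\nu_z$ the law of the chain started at $z\in E$, see \cite[Chapter 3]{DMPS18}. Then $S$ preserves $\nu$, each coordinate $\omega_n$ has distribution $m$ under $\nu$, and $z\mapsto\nu_z(C)$ is measurable with $\int\nu_z(C)\,dm(z)=\nu(C)$ for every $C\in\mathscr C$. We use the Markov property in the form
\begin{equation}\label{markov}
\begin{split}
&\int_\Omega G(\omega_0,\ldots,\omega_{n-1},S^n\omega)\,d\nu(\omega)\\
&\qquad=\int_\Omega\int_E\int_\Omega G(\omega_0,\ldots,\omega_{n-1},\omega')\,d\nu_z(\omega')\,d\pi_{\omega_{n-1}}(z)\,d\nu(\omega)
\end{split}
\end{equation}
for $n\ge1$ and bounded measurable $G\colon E^n\times\Omega\to\mathbb R$. For indicators of cylinder sets this is the definition of $\nu$, and the monotone class theorem gives the general case.

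For finite $E$, Bufetov's condition asks that the transition matrix $\Pi$ and the matrix $\Pi^T\Pi$ be irreducible. The following general version is \cite[Definition 3.4]{LPZ}.

\begin{definition}
A set $B\in\mathscr E$ is \emph{deterministic} if $\pi(\cdot,B)\in\{0,1\}$ holds $m$-almost everywhere. The kernel $\pi$ is \emph{strictly irreducible} with respect to $m$ if no deterministic set $B$ satisfies $0<m(B)<1$.
\end{definition}

The definition passes from sets to functions at once.

\begin{lemma}\label{functions}
Let $\pi$ be strictly irreducible with respect to $m$. If $h\colon E\to[0,1]$ is measurable and $Ph\in\{0,1\}$ holds $m$-almost everywhere, then $\int h\,dm\in\{0,1\}$.
\end{lemma}

\begin{proof}[Proof:\nopunct]
Put $B:=\{h>0\}$. If $Ph(y)=0$, then $\pi(y,B)=0$, and if $Ph(y)=1$, then $\pi(y,B)=1$. So $\pi(\cdot,B)=Ph$ almost everywhere, and $B$ is deterministic. Integrating this identity against the invariant measure $m$ gives $\int h\,dm=m(B)\in\{0,1\}$.
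\end{proof}

\section{Invariant sets of step skew products}\label{SecSkew}

By a \emph{family} on a probability space $(X,\mathscr A,\mu)$ we mean a collection $(T_y)_{y\in E}$ of $\mu$-preserving transformations for which $(y,x)\mapsto T_yx$ is measurable. Its \emph{step skew product} is the map
\[
T(\omega,x):=(S\omega,T_{\omega_0}x)
\]
on $\Omega\times X$. It preserves $\nu\otimes\mu$ by Fubini's theorem, and $T^n(\omega,x)=(S^n\omega,T_\omega^nx)$. Let $\Sigma$ be the $\sigma$-algebra of all $A\in\mathscr A$ with $\mu(A\,\Delta\,T_y^{-1}A)=0$ for $m$-almost every $y$. The family is \emph{ergodic} if every set in $\Sigma$ has measure $0$ or $1$. The symmetric difference of $\Omega\times A$ and its preimage under $T$ has measure $\int\mu(A\,\Delta\,T_y^{-1}A)\,dm(y)$, so
\begin{equation}\label{rect}
\Omega\times A\in\Sigma_T\iff A\in\Sigma.
\end{equation}

We first show that for strictly irreducible kernels there are no other invariant sets.

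\begin{theorem}\label{sufficient}
Let $\pi$ be strictly irreducible with respect to $m$, and let $T$ be the step skew product of any family. Then each $D\in\Sigma_T$ agrees up to a null set with $\Omega\times A$ for some $A\in\Sigma$.
\end{theorem}

\begin{proof}[Proof:\nopunct]
Write $D_x:=\{\omega\colon(\omega,x)\in D\}$ and set
\[
h_x(z):=\nu_z(D_x),\qquad p(y,x):=Ph_x(y).
\]
The function $p\colon E\times X\to[0,1]$ is measurable, as is clear when $D$ is a rectangle and follows for all measurable $D$ by the monotone class theorem. Let $\mathscr F_n$ be generated by $\omega_0,\ldots,\omega_{n-1}$ and $x$. Invariance gives $\1_D(\omega,x)=\1_D(S^n\omega,T_\omega^nx)$ almost everywhere, and $T_\omega^nx$ depends only on $\omega_0,\ldots,\omega_{n-1},x$. Hence the Markov property \eqref{markov}, applied for each fixed $x$, shows that
\[
q_n(\omega,x):=p(\omega_{n-1},T_\omega^nx)\quad\text{is a version of}\quad\E[\1_D\,|\,\mathscr F_n].
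\]
Since $T_\omega^n$ preserves $\mu$ for each fixed $\omega$, the pair $(\omega_{n-1},T_\omega^nx)$ has distribution $m\otimes\mu$. As $t(1-t)\le\min\{t,1-t\}$ on $[0,1]$, we get for every $n\geq 1$
\[
\int p(1-p)\,d(m\otimes\mu)=\int q_n(1-q_n)\,d(\nu\otimes\mu)\le\|q_n-\1_D\|_1 .
\]
The right-hand side tends to $0$ by \eqref{levy}, so $p\in\{0,1\}$ almost everywhere.

Thus for $\mu$-almost every $x$ Lemma \ref{functions} applies to $h_x$ and gives $\nu(D_x)=\int h_x\,dm\in\{0,1\}$. By Fubini's theorem $D$ agrees up to a null set with $\Omega\times A$, where $A:=\{x\colon\nu(D_x)=1\}$, and $A\in\Sigma$ by \eqref{rect}.
\end{proof}

For the converse we build a family that keeps track of whether the chain is in a given deterministic set.

\begin{proposition}\label{example}
Suppose that $\pi$ is not strictly irreducible with respect to $m$. Then on $X=\{0,1,2\}$ with the uniform measure there is a family with $\Sigma=\{\emptyset,X\}$ whose step skew product has an invariant set $D$ containing exactly one point of each fibre $\{\omega\}\times X$.
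\end{proposition}

\begin{proof}[Proof:\nopunct]
Choose a deterministic set $B$ with $0<m(B)<1$. Let $u$ and $v$ be the indicator functions of $B$ and of $\{y\colon\pi(y,B)=1\}$. Because $B$ is deterministic, $u(\omega_1)=v(\omega_0)$ for $\nu$-almost every $\omega$. Define a permutation $T_y$ of $X$ by
\[
u(y)\mapsto v(y),\qquad 1-u(y)\mapsto2,\qquad 2\mapsto1-v(y).
\]
It preserves the uniform measure and depends measurably on $y$.

If $A\in\Sigma$, then $T_y^{-1}A=A$ for some $y\in B$ and also for some $y\notin B$. The first of these permutations sends $0$ to $2$, and the second sends $1$ to $2$. So $0\in A\Leftrightarrow2\in A\Leftrightarrow1\in A$, which proves $\Sigma=\{\emptyset,X\}$.

The set $D:=\{(\omega,x)\colon x=u(\omega_0)\}$ is invariant, since for $\nu$-almost every $\omega$
\[
T(\omega,x)\in D\iff T_{\omega_0}x=u(\omega_1)\iff T_{\omega_0}x=v(\omega_0)\iff x=u(\omega_0).\qedhere
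\]
\end{proof}

Together these two results give the full criterion.

\begin{theorem}[{\cite[Theorem 4.3]{LPZ}}]\label{main}
For a Markov kernel $\pi$ on a measurable space $E$, with invariant probability measure $m$ and Markov shift $(\Omega,\nu,S)$, the following are equivalent.
\begin{enumerate}[(i)]
\item The kernel $\pi$ is strictly irreducible with respect to $m$.
\item The step skew product $T$ of every family on every probability space satisfies $\Sigma_T=\Sigma_S\otimes\Sigma$ up to null sets.
\item The shift $S$ is ergodic, and so is the step skew product of every ergodic family on every probability space.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof:\nopunct]
Assume (i). The sets $C\times X$ with $C\in\Sigma_S$ and $\Omega\times A$ with $A\in\Sigma$ are $T$-invariant, so $\Sigma_S\otimes\Sigma\subseteq\Sigma_T$. Theorem \ref{sufficient} gives the opposite inclusion up to null sets, which proves (ii). It also shows that $T$ is ergodic whenever the family is. Taking for $X$ a single point, we see that $S$ is ergodic, and (iii) follows.

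If (i) fails, take the ergodic family and the invariant set $D$ of Proposition \ref{example}. As $D$ has measure $1/3$, (iii) fails. Every member of $\Sigma_S\otimes\Sigma$ has the form $C\times X$ and so differs from $D$ in at least one point of each fibre, hence on a set of measure at least $1/3$. So (ii) fails as well.
\end{proof}

\section{The limit in the random ergodic theorem}\label{SecRandom}

We close by recovering the identification of the limit obtained in \cite[Theorem 5.1]{LPZ}.

\begin{theorem}
Let $\pi$ be strictly irreducible with respect to $m$. For every family on $(X,\mu)$ and every $f\in L^1(\mu)$, the averages $A_nf$ converge to $\1\otimes\E[f\,|\,\Sigma]$ almost everywhere and in $L^1(\nu\otimes\mu)$.
\end{theorem}

\begin{proof}[Proof:\nopunct]
Birkhoff's theorem for $T$ gives convergence in both senses to $\E[\1\otimes f\,|\,\Sigma_T]$. By Theorem \ref{sufficient} and \eqref{rect}, $\Sigma_T$ equals $\{\Omega\times A\colon A\in\Sigma\}$ up to null sets. So the limit is $\1\otimes\E[f\,|\,\Sigma]$.
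\end{proof}

\end{document}
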